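\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\spm}{\mathrm{s}\pi^{(m)}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tp}{top}

\title{The Stable mod-$m$ Primitivity Rank from Random Matrices:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $w$ be a word in a free group. Puder and Shomroni proved that the stable mod-$m$ primitivity rank of $w$ is the slowest decay rate in a family of Fourier coefficients of $w$-random elements of $C_m\wr S_N$, and that it is rational, computable and never lies in $(0,1)$. We give a short, self-contained proof of all these statements from one explicit polytope. Its points describe the diagrams that define the invariant, and they also index an exact formula for the Fourier coefficients. The gap is a linear inequality on the polytope, proved for powers and non-powers together by ordering the cyclic rotations of $w$.
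\end{abstract}

\tableofcontents

\section{Introduction}

Let $\F$ be a free group with a finite basis $A$, and let $w\in\F$. Evaluating $w$ at independent Haar-random elements $(g_a)_{a\in A}$ of a compact group produces a \emph{$w$-random} element of that group. We write $\E_w$ for the corresponding expectation. If $\psi=\{\psi_N\}$ is a sequence of characters of growing dimension, the decay of their expectations is measured by the exponent $\beta(w,\psi)$ for which
\[
\E_w[\psi_N]=(\dim\psi_N)^{-\beta(w,\psi)}\,(c+o(1)),\qquad c\neq0,
\]
with $\beta(w,\psi)=\infty$ if the expectations vanish for all large $N$. (For the characters considered here, the existence of this exponent comes out of the proof.)

Magee and Puder \cite{MP19} showed that for $w\ne1$, the smallest exponent among the non-trivial stable polynomial irreducible characters of the unitary groups is twice the stable commutator length of $w$. The main theorem of Puder and Shomroni \cite{PS23} is a counterpart for generalized symmetric groups. Our purpose is to give a simpler proof of it.

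\subsection{The invariant $\spm$ and the characters of $C_m\wr S_\bullet$}

Fix an integer $m\ge0$, $m\ne1$. Let $C_m=\{z\in\mathbb{C}:|z|=1,\ z^m=1\}$, so that $C_0$ is the circle, and let $\phi$ be a faithful continuous linear character of $C_m$. The group $G_N=C_m\wr S_N$ consists of the $N\times N$ monomial matrices with non-zero entries in $C_m$. We write $g=(z,\sigma)$ for the matrix with entry $z_x$ in position $(x,x\sigma)$, so permutations act on the right.

Let $\mu$ be a partition of $d\ge1$, and let $\chi^\mu$ be the corresponding irreducible character of $S_d$. Take the character $\chi^\mu(\sigma)\prod_x\phi(z_x)$ of $G_d$, extend it trivially to $G_d\times G_{N-d}$, and induce to $G_N$. The cosets correspond to the $d$-subsets of $[N]$, so the result is
\begin{equation}\label{eq:char}
\psi^\mu_N(z,\sigma)=\sum_{\substack{B\subseteq[N],\ |B|=d\\ B\sigma=B}}\chi^\mu(\sigma|_B)\prod_{x\in B}\phi(z_x),
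\qquad \dim\psi_N^\mu=\binom Nd\chi^\mu(1).
\end{equation}
The sequences $\psi^\mu=\{\psi^\mu_N\}_{N\ge d}$ are the stable irreducible characters supported on $\phi$. As in \cite{PS23}, their set is denoted $\mathcal I_m$.

All our graphs are finite and directed, with edges labeled by $A$. They are also \emph{folded}: distinct edges with the same label have distinct tails and distinct heads. Equivalently, they are immersed in the bouquet of $\F$. Maps of graphs preserve labels and directions, and hence are immersions. A \emph{core graph} is a graph, possibly disconnected, with all degrees at least $2$. For $w\ne1$, let $\Gamma_w$ be the cycle spelling the cyclic reduction of $w$. An edge $e$ of $\Gamma_w$ has \emph{sign} $\eps(e)=1$ if the word runs along it, and $\eps(e)=-1$ if the word runs against it.

\begin{defn}[{\cite[Def.~6.1]{PS23}}]\label{def:spm}
A \textbf{diagram} of degree $d\ge1$ for $w\ne1$ consists of a core graph $\Gamma$, a $d$-fold covering $\rho\colon P\to\Gamma_w$ and a map $b\colon P\to\Gamma$, such that
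\begin{itemize}
\item $b$ is injective on each fiber of $\rho$ (the diagram is \emph{efficient}), and
\item $n_b(y):=\sum_{\tilde e\in b^{-1}(y)}\eps(\rho(\tilde e))$ lies in $m\Z$ for each edge $y$ of $\Gamma$.
\end{itemize}
The \textbf{stable mod-$m$ primitivity rank} $\spm(w)$ is the infimum of $-\chi(\Gamma)/d$ over all diagrams, where $\chi$ is the Euler characteristic and $\inf\emptyset=\infty$. By convention, $\spm(1)=-1$.
\end{defn}

\begin{thm}[{\cite[Thms.~1.5, 6.4 and 6.18]{PS23}}]\label{thm:main}
Let $1\ne m\in\Z_{\ge0}$ and $w\in\F$.
\begin{enumerate}
\item\label{it:beta} $\spm(w)=\inf_{\psi\in\mathcal I_m}\beta(w,\psi)$, and this infimum is attained.
\item\label{it:rat} $\spm(w)$ lies in $\mathbb{Q}\cup\{\infty\}$ and is computable. If $w\ne1$ and the value is finite, some diagram attains it.
\item\label{it:gap} $\spm(w)\notin(0,1)$. More precisely, let $1\ne w=u^t$, where $t\ge1$ and $u$ is not a proper power. Then $\spm(w)=0$ if $2\le m\le t$, and $\spm(w)\ge1$ otherwise.
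\end{enumerate}
\end{thm}

\subsection{Comparison with earlier proofs}

In \cite{PS23} the three items are proved by three different methods. Item~\ref{it:beta} uses labeled random covers, a sum over cycle types and quotient graphs, and an estimate from \cite{HP23}. Item~\ref{it:rat} uses a linear program on decorated Whitehead graphs, following Calegari \cite{Cal09}. Item~\ref{it:gap} takes the most work. For non-powers, $\spm$ is compared with Wilton's stable primitivity rank by means of algebraic morphisms, and then the $w$-cycle theorem of Helfer--Wise \cite{HW16} and Louder--Wilton \cite{LW17} is applied. For proper powers, the proof also needs Item~\ref{it:beta}, an analysis of the decomposition of $g\mapsto\psi_N(g^t)$ into stable irreducible characters, and a character bound from the companion paper \cite[Thm.~1.5]{PS25}.

Here we record, for each set $S$ of positions in $w$, how many points are visited at exactly those positions. These numbers satisfy a linear system, and all three items are read off from it. The only outside fact we use is that a linear function on a non-empty bounded rational polytope is minimized at a vertex, and that the vertices are rational and can be listed. In particular, we use neither the $w$-cycle theorem nor any representation theory beyond \eqref{eq:char}.

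Several of the ideas have earlier sources. Our linear program is that of \cite{PS23} in other coordinates; what we add is that its integer solutions also compute the Fourier coefficients. Averaging over $C_m$ to detect the divisibility condition comes from \cite{MP21,PS23}. Counting by types is a standard device, used for random actions of free groups by Bowen \cite{Bow10}. Orbits of tuples of subsets also appear in Shomroni's bounds for invariant subsets \cite{Sho26a,Sho26b}.

Bounding an Euler characteristic by following the highest strand is the idea of Duncan--Howie \cite{DH91} and Louder--Wilton \cite{LW17}. For non-powers, our Proposition~\ref{prop:gap} is a form of their inequality. It is also a special case of Shomroni's polymatroid theorem \cite[Thm.~1.7]{Sho26a}; see \cite{TS26} for a strengthening. Louder and Wilton construct the required heights, called a stacking, from a tower of cyclic covers, and stackings exist only for non-powers. We take as heights the rotations of $w$ themselves, in the classical Magnus order, and we allow ties. This removes the tower and covers proper powers with no further argument. The link between orders on conjugates and orders on cosets of a centralizer is known from the theory of relatively convex subgroups \cite{ADS18,LNV23}.

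\subsection{Paper organization}

Section~\ref{sec:prelim} fixes coordinates on $\Gamma_w$ and recalls the Magnus order. Section~\ref{sec:profiles} introduces the polytope and proves Item~\ref{it:rat}. Items~\ref{it:beta} and~\ref{it:gap} are proved in \S\ref{sec:fourier} and \S\ref{sec:gap}, independently of each other.

\subsection*{Notation}

We write $[N]=\{1,\dots,N\}$ and $(N)_k=N(N-1)\cdots(N-k+1)$. The tail and head of an edge $e$ are $\iota e$ and $\tau e$. For $w=1$ we have $\E_w[\psi_N]=\dim\psi_N$, so every exponent is $-1$ and Theorem~\ref{thm:main} holds. All the quantities in the theorem are unchanged by conjugating $w$. From now on, therefore, $w\ne1$ is cyclically reduced.

\section{Preliminaries}\label{sec:prelim}

\subsection{The cycle $\Gamma_w$}

Write $w=s_1\cdots s_L$ with $s_i\in A^{\pm1}$ and indices taken modulo $L$. The vertex set of $\Gamma_w$ is $V=\Z/L$. If $s_i=a$, the edge $e_i$ is an $a$-edge from $i-1$ to $i$, of sign $1$. If $s_i=a^{-1}$, it is an $a$-edge from $i$ to $i-1$, of sign $-1$. Let $E_a$ be the set of $a$-edges, and let $\iota_a,\tau_a\colon E_a\to V$ be the tail and head maps. They are injective because $w$ is cyclically reduced. For $T\subseteq E_a$, put $\eps(T)=\sum_{e\in T}\eps(e)$.

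\subsection{The Magnus order}

We include the standard proof of the following fact, which is based on \cite{Mag35}.

\begin{lem}\label{lem:order}
There is a total order on $\F$ that is invariant under conjugation.
\end{lem}

\begin{proof}
Let $M$ be the homomorphism $a\mapsto1+X_a$ from $\F$ to the units of the ring of integer power series in non-commuting variables $X_a$. It is injective: if $a_i\ne a_{i+1}$ and $k_i\ne0$ for all $i$, then $X_{a_1}\cdots X_{a_r}$ has coefficient $k_1\cdots k_r\ne0$ in $M(a_1^{k_1}\cdots a_r^{k_r})$. List the monomials by degree, and declare $g<h$ if the first non-zero coefficient of $M(h)-M(g)$ is positive. Conjugation multiplies this difference on both sides by series with constant term $1$, which does not change its homogeneous part of lowest degree.
\end{proof}

\section{Profiles and the rationality of $\spm$}\label{sec:profiles}

In sums, products and subscripts, $S$ ranges over the non-empty subsets of $V$, and $T$ over the non-empty subsets of the sets $E_a$, $a\in A$.

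\begin{defn}\label{def:profile}
A \textbf{profile} of degree $d>0$ is a family of non-negative real numbers $p_S,q_T$ such that
\begin{align}
&\sum_{S\ni v}p_S=d &&\text{for all } v\in V,\label{P1}\\
&\sum_{S:\ \iota_a^{-1}S=T}p_S\;=\;q_T\;=\sum_{S:\ \tau_a^{-1}S=T}p_S &&\text{for all } a\in A,\ \emptyset\ne T\subseteq E_a,\label{P2}\\
&\;q_T=0 &&\text{whenever } \eps(T)\notin m\Z.\label{P3}
\end{align}
The $q_T$ are determined by the $p_S$, so we denote the profile by $p$. Its \textbf{cost} is
\[
\kappa(p)=\sum_Tq_T-\sum_Sp_S .
\]
\end{defn}

The profiles of degree $1$ form a rational polytope $Q_w$, possibly empty. It is bounded because $p_S\le1$ by \eqref{P1}. Let $\mathcal C_d$ be the finite set of integral profiles of degree $d$, that is, the set of integer points of $dQ_w$.

\begin{prop}\label{prop:dictionary}
For every diagram of degree $d$ there is $p\in\mathcal C_d$ with $\kappa(p)\le-\chi(\Gamma)$. For every $p\in\mathcal C_d$ there is a diagram of degree $d$ with $-\chi(\Gamma)=\kappa(p)$.
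\end{prop}

\begin{proof}
Take a diagram. We may replace $\Gamma$ by the core graph $b(P)$, since this does not increase $-\chi(\Gamma)=\sum_x(\tfrac12\deg x-1)$, a sum of non-negative terms. Call $\rho(b^{-1}(y))$ the \emph{type} of a vertex or edge $y$ of $\Gamma$. Because $\rho$ is a covering, an edge $e\in E_a$ belongs to the type of an edge leaving $x$ exactly when $\iota e$ belongs to the type of $x$. As $\Gamma$ is folded, we obtain:
\begin{quote}
$(*)$\quad A vertex of type $S$ has an outgoing $a$-edge if and only if $\iota_a^{-1}S\ne\emptyset$, and this edge then has type $\iota_a^{-1}S$. The same holds for incoming edges and $\tau_a^{-1}S$.
\end{quote}
Let $p_S$ and $q_T$ count the vertices and edges of each type, so that $\kappa(p)=-\chi(\Gamma)$. Then $(*)$ gives \eqref{P2}. Efficiency gives \eqref{P1}. It also shows that $n_b(y)=\eps(T)$ for an edge $y$ of type $T$, which gives \eqref{P3}.

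Conversely, let $p\in\mathcal C_d$. Take $p_S$ vertices of each type $S$. For each non-empty $T\subseteq E_a$, use \eqref{P2} to match the $q_T$ vertices whose type satisfies $\iota_a^{-1}S=T$ with the $q_T$ vertices whose type satisfies $\tau_a^{-1}S=T$. Draw an $a$-edge of type $T$ along each matched pair, from the first vertex to the second. The resulting graph $\Gamma$ is folded, satisfies $(*)$, and has $-\chi(\Gamma)=\kappa(p)$.

Let $P$ consist of the pairs $(y,c)$, where $y$ is a vertex or edge of $\Gamma$ and $c$ belongs to the type of $y$. The edge $(y,e)$ runs from $(\iota y,\iota e)$ to $(\tau y,\tau e)$. Let $b$ and $\rho$ be the two projections. By $(*)$ and \eqref{P1}, $\rho$ is a $d$-fold covering of $\Gamma_w$. The map $b$ is injective on the fibers of $\rho$, and $n_b(y)\in m\Z$ by \eqref{P3}. Finally, $b$ is a surjective immersion from a union of cycles, so $\Gamma$ is a core graph.
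\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(\ref{it:rat})]
If $Q_w$ is non-empty, $\kappa$ attains its minimum on $Q_w$ at a rational vertex $p$, and $dp\in\mathcal C_d$ for some $d\ge1$. Hence Proposition~\ref{prop:dictionary} gives
\begin{equation}\label{eq:LP}
\spm(w)=\min_{p\in Q_w}\kappa(p)=\min_{d\ge1}\ \min_{p\in\mathcal C_d}\frac{\kappa(p)}d,
\end{equation}
together with a diagram attaining this value. If $Q_w$ is empty, there are no diagrams, and all three quantities are $\infty$. Listing the vertices of $Q_w$ computes the value in both cases.
\end{proof}

\section{A formula for the stable Fourier coefficients}\label{sec:fourier}

For $p\in\mathcal C_d$, put $|p|=\sum_Sp_S$ and $|p|_a=\sum_{T\subseteq E_a}q_T$. Thus $\kappa(p)=\sum_a|p|_a-|p|$.

\begin{prop}\label{prop:formula}
Let $\mu$ be a partition of $d\ge1$. There are rational numbers $c_\mu(p)$, all equal to $1$ when $\mu=(d)$, such that for every $N\ge dL$,
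\begin{equation}\label{eq:formula}
\E_w[\psi^\mu_N]=\sum_{p\in\mathcal C_d}c_\mu(p)\cdot\frac{\prod_Tq_T!}{\prod_Sp_S!}\cdot\frac{(N)_{|p|}}{\prod_{a\in A}(N)_{|p|_a}} .
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}(\ref{it:beta}) assuming Proposition~\ref{prop:formula}]
The last factor in \eqref{eq:formula} is a rational function of $N$, asymptotic to $N^{-\kappa(p)}$, while $\dim\psi^\mu_N$ is a polynomial of degree $d$. So $\beta(w,\psi^\mu)$ exists, and
\[
\beta(w,\psi^\mu)\ \ge\ \min_{p\in\mathcal C_d}\frac{\kappa(p)}d ,
\]
where both sides are $\infty$ if $\mathcal C_d$ is empty. For $\mu=(d)$ all the summands are positive, so equality holds. Now apply \eqref{eq:LP}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
Let $g_a=(z_a,\sigma_a)$, $a\in A$, be independent Haar-random elements of $G_N$, and let $\sigma_w$ be the permutation underlying the matrix $w(g)$.

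Let $\mathbf B=(B_v)_{v\in V}$ be a tuple of $d$-subsets of $[N]$. Call the permutations $(\sigma_a)$ \emph{compatible} with $\mathbf B$ if $B_{\iota e}\,\sigma_a=B_{\tau e}$ for all $a$ and all $e\in E_a$. Applying the letters of $w$ one after another shows that each $\sigma_w$-invariant $d$-set $B_0$ extends to a unique compatible tuple, and that every compatible tuple arises in this way. So \eqref{eq:char}, evaluated at $w(g)$, is a sum over compatible tuples.

Give each $x\in[N]$ the type $S(x)=\{v:x\in B_v\}$, and let $p_S$ count the points of type $S$. These numbers satisfy \eqref{P1}. Compatibility says exactly that, for all $a$ and all non-empty $T\subseteq E_a$,
\begin{equation}\label{eq:cells}
\sigma_a\ \text{ maps }\ \{x:\iota_a^{-1}S(x)=T\}\ \text{ onto }\ \{x:\tau_a^{-1}S(x)=T\}.
\end{equation}
This forces \eqref{P2}, with $q_T$ the common size of the two sets.

For a compatible tuple, the product of the non-zero entries of $w(g)$ in the rows $B_0$ is
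\[
\prod_{a}\ \prod_{e\in E_a}\ \prod_{x\in B_{\iota e}}z_{a,x}^{\,\eps(e)}\;=\;\prod_a\ \prod_{x\in[N]}z_{a,x}^{\,\eps(\iota_a^{-1}S(x))}.
\]
The $z_{a,x}$ are Haar-random in $C_m$, and are independent of each other and of the permutations. Since $\phi$ is faithful, the mean of $\phi(z_{a,x})^k$ is $1$ if $k\in m\Z$ and $0$ otherwise. Hence $\phi$ of the product has mean $1$ if \eqref{P3} holds, and mean $0$ if not. Only the tuples with $p\in\mathcal C_d$ survive.

Fix $p\in\mathcal C_d$. A tuple with this profile is a choice of disjoint subsets of $[N]$ of sizes $p_S$, so there are $(N)_{|p|}/\prod_Sp_S!$ such tuples. By \eqref{eq:cells}, each of them is compatible with probability
\[
\prod_a\frac{(N-|p|_a)!\,\prod_{T\subseteq E_a}q_T!}{N!}=\frac{\prod_Tq_T!}{\prod_a(N)_{|p|_a}} .
\]
Given compatibility, the bijections in \eqref{eq:cells} are uniform and independent, and they determine $\sigma_w|_{B_0}$. Two tuples with the same profile differ only by a renaming of points. The conditional mean of $\chi^\mu(\sigma_w|_{B_0})$ is therefore a rational number $c_\mu(p)$ that depends on neither $\mathbf B$ nor $N$. It is $1$ for the trivial character $\chi^{(d)}$. Multiplying the three quantities and summing over $p$ gives \eqref{eq:formula}.
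\end{proof}

\begin{example}
Let $w=aba^{-1}b^{-1}$. By \eqref{P3}, only $T=E_a$ and $T=E_b$ can occur, and then \eqref{P2} allows only $S=V$. So $Q_w$ is a single point, of cost $2-1=1$. For $\mu=(d)$, the formula gives $\E_w[\psi^{(d)}_N]=d!/(N)_d=1/\dim\psi^{(d)}_N$, in agreement with Frobenius' formula for commutators.
\end{example}

\section{The gap in $(0,1)$}\label{sec:gap}

Write $w=u^t$, where $t\ge1$ and $u$ is not a proper power. Then $\ell=L/t$ is the least period of the cyclic word $w$. Group the vertices $i$, and likewise the edges $e_i$, into \emph{classes} according to the residue of $i$ modulo $\ell$. Each class has $t$ members, and the edges of a class share their label and their sign.

\begin{prop}\label{prop:gap}
Every profile $p$ of degree $d$ satisfies $\kappa(p)\ge0$. Unless $2\le m\le t$, it satisfies $\kappa(p)\ge d$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}(\ref{it:gap}) assuming Proposition~\ref{prop:gap}]
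By \eqref{eq:LP}, it remains to find a profile of cost $0$ when $2\le m\le t$. Put $p_S=1$ for each $m$-subset $S$ of a class of vertices, put $q_T=1$ for each $m$-subset $T$ of a class of edges, and let all other coordinates vanish. The maps $\iota_a$ and $\tau_a$ take each class of $a$-edges bijectively to a class of vertices, which gives \eqref{P2}. Condition \eqref{P3} holds because $\eps(T)=\pm m$ for these $T$, and \eqref{P1} holds with $d=\binom{t-1}{m-1}$. The cost is $\ell\binom tm-\ell\binom tm=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Order $\F$ as in Lemma~\ref{lem:order}. Define the \emph{height} of a vertex $v$ to be the rotation $w_v=s_{v+1}\cdots s_{v+L}\in\F$, and the height of an edge to be that of its tail. For $e\in E_a$ we have
\[
w_{\tau e}=a^{-1}w_{\iota e}\,a ,
\]
so comparing $a$-edges by their heads gives the same result as comparing them by their tails. The rotations are reduced words. Hence two vertices, or two $a$-edges, have equal height if and only if they lie in the same class.

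The highest members of a set $S$ or $T$ thus lie in a single class, which we denote by $\tp S$ or $\tp T\in\Z/\ell$. For $i\in\Z/\ell$, put
\[
\bar p_i=\sum_{\tp S=i}p_S,\qquad \bar q_i=\sum_{\tp T=i}q_T .
\]
We claim that
\begin{equation}\label{eq:top}
\bar p_i\le\min(\bar q_i,\bar q_{i+1}).
\end{equation}
Indeed, let $j\in\{i,i+1\}$, and let $a$ be the label of the edges of class $j$. The vertices of class $i$ are the tails of these edges, or their heads; say the tails. If $\tp S=i$, a highest vertex of $S$ is the tail of an edge of class $j$, and this edge is highest in $\iota_a^{-1}S$. So $\tp(\iota_a^{-1}S)=j$. Summing \eqref{P2} over all $T$ with $\tp T=j$ now gives $\bar p_i\le\bar q_j$. For heads, use $\tau_a$ in place of $\iota_a$.

By \eqref{eq:top}, the cost is at least the total descent of the cyclic sequence $(\bar q_i)$:
\begin{equation}\label{eq:descent}
\kappa(p)=\sum_{i\in\Z/\ell}(\bar q_i-\bar p_i)\ \ge\sum_{i\in\Z/\ell}\max(\bar q_i-\bar q_{i+1},0)\ \ge\ \max_i\bar q_i-\min_i\bar q_i\ \ge\ 0 .
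\end{equation}

Now suppose that $m=0$ or $m>t$. Choose $a$ with $E_a\ne\emptyset$, a highest $a$-edge $e_j$ and a lowest $a$-edge $e_k$. Every $T$ containing $e_j$ has $\tp T=j$. By \eqref{P2} and \eqref{P1},
\[
\bar q_j\ \ge\sum_{T\ni e_j}q_T=\sum_{S\ni\iota e_j}p_S=d .
\]
On the other hand, if $\tp T=k$, then all of $T$ lies in the class of $e_k$, because no $a$-edge is lower. Then $1\le|\eps(T)|=|T|\le t$, so $\eps(T)\notin m\Z$, and $q_T=0$ by \eqref{P3}. Hence $\bar q_k=0$, and \eqref{eq:descent} gives $\kappa(p)\ge d$.
\end{proof}

\end{document}
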